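\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\cU{{\cal U}}
\def\CC{\mathbb C}
\def\LG{\mathbb {LG}}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}

\newcommand\qed{{\hspace*{\fill} $\Box$}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{On the ampleness theorem for branched coverings\\ of lagrangian grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\sc Abstract}. {\em
Kim and Manivel showed that the vector bundle attached to a nonsingular
branched covering of a lagrangian grassmannian is ample. We derive this, in its
strong form, from Koll\'ar's theorem on direct images of canonical bundles and
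the formula for the canonical class of a blow-up. The same method recovers,
without Hodge modules, the recent extension by Du and Fang to all rational
homogeneous spaces of Picard number one.}}\end{quote}

\section{Introduction and main results}

By a {\em branched covering} of a complex projective manifold $X$ we mean a
finite surjective morphism $f:Y\ra X$ whose source is nonsingular and
connected. Such a map is flat. If $d$ is its degree, the trace gives a
decomposition
$$f_*\cO_Y=\cO_X\oplus\cE^*,$$
where $\cE$ has rank $d-1$ and is called the {\em associated bundle}. For
$X=\PP^n$, R.~Lazarsfeld \cite{laz} discovered that $\cE(-1)$ is globally
generated. Thus $\cE$ is ample, and from this he deduced that

\medskip\noindent
{\it $f^*:H^i(X,\CC)\ra H^i(Y,\CC)$ is bijective whenever $i\le\dim X-d+1$.}
\medskip

A conjecture of O.~Debarre, recorded in \cite{km}, predicts that $\cE$ remains
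ample, with the same topological consequence, on every rational homogeneous
space of Picard number one. M.~Kim \cite{kim} and L.~Manivel \cite{manivel}
treated ordinary grassmannians. Together they then settled the case of the
variety $\LG_n$ of lagrangian subspaces of a symplectic space $\CC^{2n}$. Our
aim is a short proof of that result, the main theorem of \cite{km}, including
the stronger generation statement obtained there.

\medskip\noindent {\bf Theorem A} (Kim--Manivel). {\em For every branched
covering of $\LG_n$, the bundle $\cE(-1)$ is globally generated. In particular
$\cE$ is ample.}

\medskip We know of two earlier proofs. The original one sets up a
Castelnuovo--Mumford criterion involving $n$-fold tensor products of wedge
powers of the tautological bundle. Checking it requires a vanishing theorem for
Schur powers, a curvature computation establishing Nakano positivity, and a
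case analysis based on Pieri's rules. The second proof is due to R.~Du and
X.~Fang \cite{df}, who have just established the whole conjecture. They realize
$\cE$ as the lowest piece of a Hodge module, decompose this module by Saito's
theory, and combine a Casimir argument with the global generation theorem of
D.~Davis and K.~Vilonen for Hodge filtrations on flag varieties \cite{dv}.

Our proof uses none of this. We extend sections of $\cE(-1)$ from a point to
$\LG_n$ along a chain $\LG_0\subset\LG_1\subset\cdots\subset\LG_n$. The blow-up
$Z$ of $\LG_k$ along $\LG_{k-1}$ is a $\PP^1$-bundle $p:Z\ra M$, and the
obstruction to the $k$-th extension lies in a single group
$$H^1(Z,K_Z\ot p^*A\ot\cE),\qquad A\ \mbox{ample on}\ M.$$
The part of $Y$ lying over $Z$ can be singular or even nonreduced, so the usual
vanishing theorems do not apply to it. However, when $Z$ is moved by the
symplectic group, these schemes form a family with nonsingular total space.
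J.~Koll\'ar's theorem of 1986 \cite{kollar} applies to this total space, and
base change then gives the vanishing for every member of the family. That
theorem, which holds for any morphism from a projective manifold, is the only
deep cohomological input.

With a Bott--Samelson tower in place of the blow-ups, the argument also yields
\cite[Theorem 1.1]{df}:

\medskip\noindent {\bf Theorem B} (Du--Fang). {\em Let $X$ be a rational
homogeneous space whose Picard group is generated by an ample line bundle
$\cO_X(1)$. For every branched covering of $X$, the bundle $\cE(-1)$ is
globally generated.}

\medskip Several ideas are borrowed. The chain of lagrangian grassmannians
already underlies the criterion of \cite{km}. Trading a Koszul complex for a
blow-up is the method of A.~Bertram, L.~Ein and Lazarsfeld \cite{bel}, and the
family of all translates comes from S.~Kleiman's transversality theorem
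\cite{kleiman}. The closest antecedent of our vanishing argument is due to
T.~Peternell and A.~Sommese \cite[\S 2]{ps}. For a covering of a del Pezzo
surface fibered in conics, they obtain connected fibers from the ampleness of
the branch components, and then use the semi-negativity of a first direct
image.

Section 2 contains the vanishing theorem and section 3 the proof of Theorem A.
Section 4, on which nothing before it depends, proves Theorem B.

\section{On the cohomology of the associated bundle}

In this section $X=G/P$, where $G$ is semisimple and simply connected, $P$ is
parabolic and ${\rm Pic}(X)=\ZZ$. For $\LG_n$ one takes $G=Sp(2n,\CC)$. We fix
a branched covering $f:Y\ra X$ with associated bundle $\cE$. Varieties and
manifolds are understood to be irreducible.

\subsection{The family of translates}

Given a morphism $h:Z\ra X$ from a projective manifold, we set
$\mu(g,z)=g\cdot h(z)$ and form the fiber product
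$$\begin{array}{ccc}
W & \lra & Y\\
{\scriptstyle f'}\downarrow\ \ & & \ \ \downarrow{\scriptstyle f}\\
G\times Z & \stackrel{\mu}{\lra} & X.
\end{array}$$

\begin{lemm}\label{family}
The map $\mu$ is a locally trivial fibration with nonsingular connected fibers,
and $W$ is nonsingular and connected. Moreover $K_{G\times Z}\ot\mu^*\cE$ is a
direct summand of $f'_*K_W$.
\end{lemm}

\noindent {\em Proof.} The map $\mu$ is $G$-equivariant and $G\ra X$ has local
sections, so $\mu$ is locally trivial. Its fiber over the base point $o$ is
$\{(g,z):h(z)=g^{-1}o\}$. This is a principal $P$-bundle over $Z$, so it is
nonsingular and connected. Hence so is $W$, which is a bundle over $Y$ with the
same fiber. Finally $f'$ is finite and flat with
$f'_*\cO_W=\cO\oplus\mu^*\cE^*$, and duality gives
$f'_*K_W=K_{G\times Z}\ot(f'_*\cO_W)^*$. \qed

\subsection{A connectedness lemma}

\begin{lemm}\label{connected}
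Let $h:\PP^1\ra X$ be nonconstant. Then $H^0(\PP^1,(gh)^*\cE^*)=0$ for general
$g\in G$.
\end{lemm}

\noindent {\em Proof.} We use the above construction with $Z=\PP^1$. Choose a
hypersurface $\Gamma\subset X$ outside which $f$ is \'etale, and consider the
closed set
$$\Sigma=\{g\in G:\ gh(\PP^1)\subset\Gamma\}.$$
Suppose that $\Sigma$ contains an irreducible hypersurface $T$ of $G$. Then
$T\times\PP^1\subset\mu^{-1}(\Gamma_0)$ for some component $\Gamma_0$ of
$\Gamma$. By Lemma \ref{family}, $\mu^{-1}(\Gamma_0)$ is an irreducible
hypersurface, so this inclusion is an equality. But $\Gamma_0$ is ample and
therefore meets every curve $gh(\PP^1)$, which means that $\mu^{-1}(\Gamma_0)$
projects onto $G$. This contradiction shows that $\Sigma$ has codimension at
least two. Consequently $G^\circ=G\setminus\Sigma$ is simply connected.

For $g\in G^\circ$, the fiber $W_g$ of $W\ra G$ is finite, flat and generically
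\'etale over $\PP^1$, hence reduced. Now the finite part of the Stein
factorization of a proper flat morphism with reduced fibers is \'etale
\cite[X.1.2]{sga}. We obtain in this way an \'etale covering of $G^\circ$. It
is connected because $W$ is irreducible, so it has degree one. Thus $W_g$ is
connected as well as reduced for $g\in G^\circ$, and
$1=h^0(\cO_{W_g})=1+h^0((gh)^*\cE^*)$. \qed

\subsection{A variant of Koll\'ar's vanishing theorem}

\begin{theo}\label{kollar}{\rm (\cite[Theorem 2.1]{kollar})}
Let $\varphi:W\ra T$ be a surjective morphism of projective varieties, with $W$
nonsingular. Then each $R^j\varphi_*K_W$ is torsion free, and
$H^i(T,R^j\varphi_*K_W\ot L)=0$ for $i>0$ and any ample line bundle $L$.
\end{theo}

We need the standard relative form of this theorem, and recall how it follows.

\begin{coro}\label{relative}
Let $A$ be an ample line bundle on a projective variety $M$, let
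$\varphi:W\ra G\times M$ be a surjective projective morphism from a nonsingular
variety, and let $q:G\times M\ra G$ be the projection. Then $R^1\varphi_*K_W$
is torsion free, and $R^iq_*(\varphi_*K_W\ot A)=0$ for $i>0$.
\end{coro}

\noindent {\em Proof.} Both claims are local on $G$, and its group structure
plays no role. After compactifying and resolving singularities at infinity, we
may therefore replace $G$ by a projective variety $\bar G$. The first claim is
then part of Theorem \ref{kollar}. For $L$ sufficiently ample on $\bar G$, all
the sheaves $R^iq_*(\varphi_*K_W\ot A)\ot L$ are globally generated and have no
higher cohomology. By Leray, the space of sections of the $i$-th one is
$H^i(\bar G\times M,\varphi_*K_W\ot A\ot L)$, which is zero for $i>0$ by
Theorem \ref{kollar}. \qed

\medskip In the next statement, no transversality between $h$ and $f$ is
assumed.

\begin{prop}\label{vanishing}
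Let $p:Z\ra M$ be a $\PP^1$-bundle over a projective manifold, and let
$h:Z\ra X$ be a morphism which is nonconstant on the fibers of $p$. Then for
every ample line bundle $A$ on $M$,
$$H^i(Z,K_Z\ot p^*A\ot h^*\cE)=0\qquad\forall i>0.$$
\end{prop}

\noindent {\em Proof.} Consider the morphisms
$$W\stackrel{f'}{\lra}G\times Z\stackrel{\pi}{\lra}G\times M
\stackrel{q}{\lra}G,\qquad \pi={\rm id}\times p,$$
and put $\varphi=\pi f'$ and $\cG=K_{G\times Z}\ot\mu^*\cE$. Since $f'$ is
finite, Lemma \ref{family} shows that $R^j\pi_*\cG$ is a direct summand of
$R^j\varphi_*K_W$. By Corollary \ref{relative}, $R^1\pi_*\cG$ is torsion free
and
\begin{equation}\label{rel}
R^iq_*(\pi_*\cG\ot A)=0\qquad\forall i>0.
\end{equation}

Fix a fiber $C$ of $p$. On the fiber $\{g\}\times C$ of $\pi$, the bundle $\cG$
restricts to $K_C\ot(gh)^*\cE$. For general $g$ this has no $H^1$, by Serre
duality and Lemma \ref{connected}. So $R^1\pi_*\cG$ vanishes on a nonempty open
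set and, being torsion free, it vanishes everywhere. As the fibers of $\pi$ are
curves, $R^j\pi_*\cG=0$ for all $j>0$. The Leray spectral sequence and
(\ref{rel}) now give
$$R^i(q\pi)_*(\cG\ot p^*A)=0\qquad\forall i>0.$$
A vector bundle on $G\times Z$ with no higher direct images on $G$ has no
higher cohomology on any fiber $\{g\}\times Z$: apply the base change theorem
\cite[III.12.11]{hartshorne}, by descending induction on $i$. The fiber over
the identity of $G$ gives the proposition. \qed

\section{Lagrangian grassmannians}

\subsection{The blow-up of a subgrassmannian}

Let $(V,\omega)$ be a symplectic space of dimension $2k\ge 2$, and let $\cS$ be
the tautological subbundle on its lagrangian grassmannian $\LG_k$. We have
$\cO(1)=\det\cS^*$, and $K_{\LG_k}=\cO(-k-1)$ because the tangent bundle is
${\rm Sym}^2\cS^*$. Fix a nonzero vector $v\in V$. The lagrangian subspaces
containing $v$ form a copy of $\LG_{k-1}$, namely the lagrangian grassmannian
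of $v^\perp/\CC v$.

\begin{lemm}\label{blowup}
Let $b:Z\ra\LG_k$ be the blow-up along $\LG_{k-1}$, with exceptional divisor
$D$. There are a $\PP^1$-bundle $p:Z\ra M$ over a projective manifold, whose
fibers are embedded by $b$, and an ample line bundle $A$ on $M$, such that
$$b^*\cO(-1)\ot\cO_Z(-D)=K_Z\ot p^*A.$$
\end{lemm}

\noindent {\em Proof.} The linear form $\omega(v,\cdot)$ defines a section $s$
of $\cS^*$, which vanishes at $\Lambda$ exactly when
$v\in\Lambda^\perp=\Lambda$. Near such a point, lagrangian subspaces are graphs
of symmetric matrices $(a_{ij})$. If $v$ is taken as the first basis vector,
then $s=(a_{11},\ldots,a_{1k})$. So $s$ vanishes transversally along
$\LG_{k-1}$, which has codimension $k$.

The usual equations $a_{1i}t_j=a_{1j}t_i$ therefore describe $Z$ as the variety
of pairs consisting of a point $\Lambda$ and a line of $\Lambda^*$ containing
$s(\Lambda)$. Such a line is $(\Lambda/U)^*$ for a hyperplane $U$ of $\Lambda$,
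so that
$$Z=\{(U,\Lambda):\ \Lambda\in\LG_k,\ U\subset\Lambda\cap v^\perp,\
\dim U=k-1\}.$$
Let $M$ be the variety of isotropic $(k-1)$-dimensional subspaces
$U\subset v^\perp$, let $\cU$ be its tautological bundle, and set
$p(U,\Lambda)=U$. The lagrangian subspaces containing $U$ correspond to the
lines in the plane $U^\perp/U$. Hence $p$ is a $\PP^1$-bundle whose fibers are
embedded by $b$, and $M$ is nonsingular and connected since $Z$ is.

On $Z$, the section $s$ takes its values in the line bundle
$(b^*\cS/p^*\cU)^*$, and as a section of this line bundle it has divisor $D$.
Put $H=b^*\cO(1)$, and let $L=\det\cU^*$ be the Pl\"ucker line bundle of $M$,
which is ample. In additive notation we obtain
$$p^*L=H-D,\qquad K_Z=-(k+1)H+(k-1)D.$$
Therefore $K_Z+k\,p^*L=-H-D$, and we can take $A=L^{\ot k}$. \qed

\medskip\noindent {\em Remark.} The case $k=1$ is included: then $Z=\PP^1$,
while $D$ and $M$ are points. In general $M$ is one of the odd symplectic
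grassmannians studied by I.~A.~Mihai \cite{mihai}.

\subsection{Proof of Theorem A}

Set $\cF=\cE(-1)$. Let $x$ be any point of $X=\LG_n$, and let $v_1,\ldots,v_n$
be a basis of the corresponding lagrangian subspace. Denote by $X_k$ the
variety of lagrangian subspaces containing $v_{k+1},\ldots,v_n$, so that
$$\{x\}=X_0\subset X_1\subset\cdots\subset X_n=X.$$
Each inclusion $X_{k-1}\subset X_k$ is of the form $\LG_{k-1}\subset\LG_k$
considered above, and $\cO_X(1)$ restricts to $\cO_{\LG_k}(1)$.

Let $h:Z\ra X_k\subset X$ be the blow-up of $X_k$ along $X_{k-1}$. By Lemma
\ref{blowup} and Proposition \ref{vanishing},
$$H^1(Z,h^*\cF\ot\cO_Z(-D))=H^1(Z,K_Z\ot p^*A\ot h^*\cE)=0.$$
Hence $H^0(Z,h^*\cF)\ra H^0(D,h^*\cF|_D)$ is onto. Since $h_*\cO_Z=\cO_{X_k}$
and $h_*\cO_D=\cO_{X_{k-1}}$, this map is the restriction
$$H^0(X_k,\cF|_{X_k})\lra H^0(X_{k-1},\cF|_{X_{k-1}}).$$
Composing these surjections for $k=n,\ldots,1$, we find that $H^0(X,\cF)$ maps
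onto the fiber of $\cF$ at $x$. So $\cE(-1)$ is globally generated. Then $\cE$
is a quotient of a direct sum of copies of $\cO_X(1)$, and is therefore ample.
\qed

\section{Other homogeneous spaces}

We return to the setting of section 2, and write line bundles additively when
convenient.

\subsection{Adding a boundary}

Let us call a {\em boundary} a $\QQ$-divisor with simple normal crossing support
and coefficients in $[0,1)$. Koll\'ar's vanishing theorem has the following
extension \cite[Theorem 6.3]{fujino}. Let $\varphi:W\ra T$ and $q:T\ra S$ be
projective morphisms of varieties, with $W$ nonsingular. Let $\Delta_W$ be a
boundary and $L$ a line bundle on $W$, such that $L-K_W-\Delta_W$ is
$\QQ$-linearly equivalent to the pull-back of a $q$-ample $\QQ$-divisor. Then
$R^iq_*(\varphi_*L)=0$ for $i>0$.

\begin{prop}\label{boundary}
Proposition \ref{vanishing} remains true for a line bundle $A$ such that
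$A-\Delta$ is ample for some boundary $\Delta$ on $M$.
\end{prop}

\noindent {\em Proof.} The ampleness of $A$ was used only for (\ref{rel}). Let
$M'$ be a connected component of an intersection of components of $\Delta$. By
Lemma \ref{family} applied to $p^{-1}(M')$, the scheme-theoretic preimage of
$G\times M'$ in $W$ is nonsingular, and by flatness it has the same codimension
as $M'$. Thus $\Delta_W=\varphi^*(G\times\Delta)$ is a boundary. The result
just quoted, with $L=K_W+\varphi^*A$, gives (\ref{rel}). \qed

\subsection{Proof of Theorem B}

Extending sections along a Bott--Samelson tower by means of a vanishing theorem
is a classical technique for line bundles; see \cite{kumar} and
\cite[\S 2]{brion}. Proposition \ref{boundary} makes it available for
$\cF=\cE(-1)$.

Choose a Borel subgroup $B\subset P$ and let $\tau:G/B\ra X$ be the projection.
Let $\alpha$ be the simple root defining $P$, so that $\tau^*\cO_X(1)$
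corresponds to the fundamental weight of $\alpha$. Each simple root $\beta$
gives a minimal parabolic subgroup $P_\beta$ and a $\PP^1$-bundle
$G/B\ra G/P_\beta$. The line bundle $\rho$ defined by the sum of the
fundamental weights has degree one on the fibers of all these bundles.

Fix $x\in X$, and let $u_0:Z_0\ra G/B$ be the inclusion of a point above $x$.
Take a reduced word $(\beta_1,\ldots,\beta_N)$ for the longest element of the
Weyl group, and define inductively
$$Z_k=Z_{k-1}\times_{G/P_{\beta_k}}G/B,$$
with projections $p_k:Z_k\ra Z_{k-1}$ and $u_k:Z_k\ra G/B$. The map $u_N$ is
birational \cite[\S 2.2]{bk}. The $\PP^1$-bundle $p_k$ has a section
$D_k\simeq Z_{k-1}$, the graph of $u_{k-1}$, on which $u_k$ restricts to
$u_{k-1}$.

Put $\partial_0=0$ and $\partial_k=p_k^*\partial_{k-1}+D_k$. These are reduced
divisors with simple normal crossings. Since $D_k$ is $p_k$-ample, induction
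provides an effective ample divisor $\Theta_k$ whose support is exactly
$\partial_k$. Moreover
$$K_{Z_k}=-\partial_k-u_k^*\rho.$$
Indeed, both sides have degree $-2$ on the fibers of $p_k$, and they agree on
$D_k$ by adjunction and induction.

Set $h_k=\tau u_k$. As $H^0(Z_N,h_N^*\cF)=H^0(X,\cF)$, it is enough to prove
that each restriction to $D_k$,
$$H^0(Z_k,h_k^*\cF)\lra H^0(Z_{k-1},h_{k-1}^*\cF),$$
is onto.

\smallskip {\bf First case: $\beta_k\ne\alpha$}. Then $P_{\beta_k}\subset P$,
so $h_k=h_{k-1}p_k$ and sections extend by pull-back.

\smallskip {\bf Second case: $\beta_k=\alpha$}. Then $h_k$ is nonconstant on
the fibers of $p_k$. The line bundle $\rho-\tau^*\cO_X(1)$ comes from an ample
line bundle on $G/P_\alpha$, whose pull-back $J$ to $Z_{k-1}$ is nef. By the
formula for $K_{Z_k}$,
$$-h_k^*\cO_X(1)-D_k=K_{Z_k}+p_k^*A,\qquad A=\partial_{k-1}+J.$$
For small rational $\varepsilon>0$, the divisor
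$\Delta=\partial_{k-1}-\varepsilon\Theta_{k-1}$ is a boundary, and
$A-\Delta=J+\varepsilon\Theta_{k-1}$ is ample. Proposition \ref{boundary} gives
$H^1(Z_k,h_k^*\cF\ot\cO(-D_k))=0$, so the restriction is onto in this case too.
\qed

\begin{thebibliography}{99}

\bibitem{bel} A. Bertram, L. Ein, R. Lazarsfeld, {\em Vanishing theorems, a
theorem of Severi, and the equations defining projective varieties}, J. Amer.
Math. Soc. {\bf 4} (1991), 587--602.

\bibitem{brion} M. Brion, {\em Lectures on the geometry of flag varieties},
arXiv:math/0410240.

\bibitem{bk} M. Brion, S. Kumar, {\em Frobenius splitting methods in geometry
and representation theory}, Progress in Math. {\bf 231}, Birkh\"auser, 2005.

\bibitem{dv} D. Davis, K. Vilonen, {\em Unitary representations of real groups
and localization theory for Hodge modules}, arXiv:2309.13215.

\bibitem{df} R. Du, X. Fang, {\em Debarre's ampleness conjecture for rational
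homogeneous spaces}, arXiv:2612.41786.

\bibitem{fujino} O. Fujino, {\em Fundamental theorems for the log minimal model
program}, Publ. Res. Inst. Math. Sci. {\bf 47} (2011), 727--789.

\bibitem{sga} A. Grothendieck, {\em Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem{hartshorne} R. Hartshorne, {\em Algebraic geometry}, Graduate Texts in
Math. {\bf 52}, Springer, 1977.

\bibitem{kim} M. Kim, {\em A Barth--Lefschetz type theorem for branched
coverings of Grassmannians}, J. Reine Angew. Math. {\bf 470} (1996), 109--122.

\bibitem{km} M. Kim, L. Manivel, {\em On branched coverings of some homogeneous
spaces}, Topology {\bf 38} (1999), 1141--1160; arXiv:math/9806126.

\bibitem{kleiman} S. Kleiman, {\em The transversality of a general translate},
Compositio Math. {\bf 28} (1974), 287--297.

\bibitem{kollar} J. Koll\'ar, {\em Higher direct images of dualizing sheaves
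I}, Ann. of Math. {\bf 123} (1986), 11--42.

\bibitem{kumar} S. Kumar, {\em Demazure character formula in arbitrary
Kac--Moody setting}, Invent. Math. {\bf 89} (1987), 395--423.

\bibitem{laz} R. Lazarsfeld, {\em A Barth-type theorem for branched coverings
of projective space}, Math. Ann. {\bf 249} (1980), 153--162.

\bibitem{manivel} L. Manivel, {\em Vanishing theorems for ample vector
bundles}, Invent. Math. {\bf 127} (1997), 401--416.

\bibitem{mihai} I. A. Mihai, {\em Odd symplectic flag manifolds},
arXiv:math/0604323.

\bibitem{ps} T. Peternell, A. J. Sommese, {\em Ample vector bundles and
branched coverings, II}, arXiv:math/0211220.

\end{thebibliography}

\end{document}
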